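\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{indlemma}[theorem]{Independence lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The least specialization with prescribed residue degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\rightarrow\Pp^1$ be a degree $n$ $\Qq$-cover with geometric monodromy group $S_n$. D\`ebes and Legrand showed that any residue degrees at suitably large primes are attained by an irreducible specialization at an integer $t_0\ll Q$, where $Q$ is the product of these primes. We find the true exponent for almost all sets of primes: an integer $t_0\leq Z^{1+\eps}$ suffices, where $1/Z$ is the Chebotarev density of the conditions, and this holds for all choices of residue degrees at once. In particular, for almost all $Q$, the optimal bound is $(\log Q)^{\log n!+o(1)}$. For every set of suitably large primes, we show that a rational $t_0$ of height $O(Q^{1/4+\eps})$ suffices.
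\end{abstract}

\maketitle

\section{Introduction}

We prove three quantitative improvements of the Hilbert--Grunwald theorem of D\`ebes and Legrand \cite[theorem 1]{DL}.

Fix a $\Qq$-cover $f:X\rightarrow \Pp^1$ of degree $n\geq2$, with $r$ branch points and geometric monodromy group $S_n$. Call a prime $p$ {\it admissible} if it is good for $f$ (\S\ref{ss:red}) and $p\geq 4r^2(n!)^2$; this excludes finitely many primes. A {\it datum} on a finite set $S$ of admissible primes is a family $\bl=(\lambda_p)_{p\in S}$ of partitions of $n$. A point $t_0\in\Qq$ {\it realizes} $\bl$ if the specialization of $f$ at $t_0$ is a degree $n$ field whose Galois closure has group $S_n$, and which is unramified with residue degrees $\lambda_p$ at each $p\in S$. Let $\tau(S,\bl)$ be the least positive integer realizing $\bl$, and set
$$\tau(S)=\max_\bl\tau(S,\bl),\qquad Q=\prod_{p\in S}p,\qquad Z(\bl)=\prod_{p\in S}z(\lambda_p),$$
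where $1/z(\lambda)$ is the proportion of elements of $S_n$ of cycle type $\lambda$. We have $2^{|S|}\leq Z(\bl)\leq (n!)^{|S|}$.

The effective form of the theorem of D\`ebes and Legrand \cite[corollary 4.1]{DL} gives $\tau(S)\ll Q$. Our first result replaces $Q$, for almost all $S$, by a bound in which the size of the primes does not appear.

\vskip 2mm\noindent
{\bf Theorem 1} (corollary \ref{cor:sets})
{\it Let $0<\eps<1$. There are constants $A$, $C$ depending on $f$ and $\eps$ such that the following holds for all but a proportion $O(1/k)$ of the sets $S$ of $k$ admissible primes $\leq x$.

\noindent{\rm (a)} If $k\leq x^{1/A}$, then $\tau(S,\bl)\leq Z(\bl)^{1+\eps}$ for every datum $\bl$ on $S$, and
$$(n!)^{(1-\eps)k}\leq\tau(S)\leq(n!)^{(1+\eps)k}.$$
{\rm (b)} If $k\leq x^{1-\eps}$, then $\tau(S,\bl)\leq Z(\bl)^{C}$ for every datum $\bl$ on $S$.}
\vskip 2mm

The exponent $1$ of $Z(\bl)$ cannot be lowered, and exceptional sets $S$ do exist (proposition \ref{prop:limits}). The second result is expressed in terms of $Q$. For a positive integer $Q$, let $S(Q)$ be the set of its admissible prime divisors.

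\vskip 2mm\noindent
{\bf Theorem 2} (corollary \ref{cor:moduli})
{\it Let $\eps>0$. For all $Q$ in a set of natural density $1$, we have}
$$(\log Q)^{\log (n!)-\eps}\leq \tau(S(Q))\leq(\log Q)^{\log (n!)+\eps}.$$

The third result has no exceptional set. It uses rational points; the height of a reduced fraction $a/b$ is $\max(|a|,|b|)$.

\vskip 2mm\noindent
{\bf Theorem 3} (corollary \ref{cor:all})
{\it Let $\eps>0$. Every datum on every finite set $S$ of admissible primes is realized by some $t_0\in\Qq$ of height $O(Q^{1/4+\eps})$, with a constant depending only on $f$ and $\eps$.}
\vskip 2mm

Corollary \ref{cor:all} also gives an asymptotic count in this range.

The bound $O(Q)$ comes from fixing one residue class modulo each $p\in S$. The same construction is used for Galois covers by D\`ebes and Ghazi \cite{DG}, and in later applications to the Malle conjecture \cite{De} and to values of Artin $L$-functions \cite{ZZ}. For the cover $Y^2=T$ and a single prime, the question is that of the least quadratic non-residue. There the behavior for almost all primes goes back to Erd\H os \cite{Er}, and the exponent $1/4$ to Burgess \cite{Bu}. For character sums with binary forms, this exponent was reached in degree $2$ by Chang \cite{Ch} and Heath-Brown \cite{HB}, while Pierce and Xu \cite{PX} obtain $1/3$ in any degree for a prime modulus. The estimate behind theorem 3 is also close to the trilinear bound, for a prime modulus, of Fouvry, Kowalski, Michel and Sawin \cite{FKMS}.

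The main tool for theorems 1 and 2 is an {\it independence lemma} (\S\ref{sec:ind}). It provides $N^{1-o(1)}$ integers up to $N$ whose specializations, taken a bounded number at a time, behave independently at a random prime, even one as small as a power of $\log N$. It combines the ramification argument of Dvornicich and Zannier \cite{DZ} (see also \cite{BL}) with the averaged Chebotarev theorem of Lemke Oliver and Smith \cite{LS}. In \S\ref{sec:vary} we consider in turn large random primes, small random primes and arbitrary primes. The three theorems are deduced in \S\ref{sec:app}, which ends with what we do not prove.

\section{The independence lemma}\label{sec:ind}

\subsection{Basic notation}
Set $B=n!$; there are at most $B$ partitions of $n$. Implied constants, and constants denoted by $c$ or $C$, depend only on $f$ and on the fixed parameters of the statement at hand (such as $\eps$ or $m$). We write $\Ee$ for expectations over random primes and $\avg$ for other averages. The number of distinct prime factors of $q$ is $\omega(q)$.

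\subsubsection{Specializations}\label{ss:spec}
Let $D$ be the branch point set of $f$. For $t\in\Pp^1(\Qq)\setminus D$, let $\rho_t:{\rm Gal}(\overline\Qq/\Qq)\rightarrow S_n$ be the action on the fiber $f^{-1}(t)$, and let $E_t$ be the fixed field of its kernel. Call $t$ {\it full} if $\rho_t$ is onto. By Hilbert's irreducibility theorem \cite[\S9.7]{Se}, only $O(N^{1/2})$ integers in $[1,N]$, and only $O(H)$ points of height $\leq H$, are not full.

The {\it type} of $t$ at a prime $p$ is the cycle type of $\rho_t({\rm Frob}_p)$ if $p$ is unramified in $E_t$, and the word ``ramified'' otherwise. Thus $t$ realizes $\bl$ if and only if it is full and has type $\lambda_p$ at each $p\in S$. We put
$$g_{p,\lambda}(t)=z(\lambda)\,{\bf 1}[t\hbox{ has type $\lambda$ at $p$}]-1,\qquad\hbox{so that } |g_{p,\lambda}|\leq B.$$

\subsubsection{Reduction}\label{ss:red}
A prime $p$ is {\it good} if $p>n$, the branch points remain distinct modulo $p$, and the Galois closure of $f$ has no vertical ramification at $p$. The Galois closure then has good reduction (see \cite[\S2]{DG}). It reduces to a geometrically irreducible tame $S_n$-cover over $\Ff_p$, unramified outside the reduction $D_p$ of $D$. If $t$ reduces to a point outside $D_p$, its type at $p$ is the Frobenius cycle type of that point. Let $\cA_{p,\lambda}\subset\Pp^1(\Ff_p)\setminus D_p$ be the set of points of cycle type $\lambda$.

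We use the Chebotarev theorem for function fields \cite[proposition 6.4.8]{FJ} in the following form. Consider a tame Galois extension of $\Ff_p(T)$ of bounded degree, with a bounded number of branch points. Let $\Gamma_1$ be the set of its automorphisms that induce the Frobenius on the constants; it is a coset of the geometric Galois group. For a bounded class function $\phi$,
\begin{equation}\label{eq:ff}
\sum_{y\in\Pp^1(\Ff_p)\ {\rm unbranched}}\phi({\rm Frob}_y)=p\avg_{\Gamma_1}\phi+O(\sqrt p).
\end{equation}
In particular $|\cA_{p,\lambda}|=p/z(\lambda)+O(\sqrt p)$. For admissible $p$ the set $\cA_{p,\lambda}\cap\Ff_p$ is non-empty \cite[corollary 3.2]{DL}. Hence there is a constant $C_0\geq B$ such that
\begin{equation}\label{eq:dens}
|\cA_{p,\lambda}\cap\Ff_p|\geq (p+1)/C_0\qquad(p\hbox{ admissible}).
\end{equation}

\subsubsection{Exceptional fields}\label{ss:exc}
Lemke Oliver and Smith \cite[theorem 1.9 and proposition 1.10]{LS} prove the following. Fix $d\geq2$ and $0<\sigma<1$. There is a set of non-trivial Galois extensions of $\Qq$ of degree $\leq d$, which we call {\it exceptional}, with two properties.

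\vskip1mm\noindent
- The number of exceptional fields with absolute discriminant $\leq y$ is $O(y^{2\sigma})$.

\vskip1mm\noindent
- Let $E/\Qq$ be non-trivial and Galois of degree $\leq d$, with no exceptional subfield, and let $\mathcal C$ be a conjugacy class of its group. For $u\geq(\log|d_E|)^{2+d/(2\sigma)}$, the number of unramified primes $\leq u$ with Frobenius in $\mathcal C$ is $\pi(u)|\mathcal C|/[E:\Qq]+O(ue^{-c\sqrt{\log u}})$, with $c>0$.
\vskip1mm

A {\it wide interval of size $x$} is an interval $J=(x',x]$ with $0\leq x'\leq x-x/(\log x)^2$. For large $x$ it contains $\pi(J)\gg x/(\log x)^3$ primes. Let $E$ be as above with $|d_E|\leq y$, where $y$ is large, and suppose $x\geq(\log y)^{4+d/\sigma}$. Then a uniformly random prime $p\in J$ is unramified with Frobenius in $\mathcal C$ with probability
\begin{equation}\label{eq:cheb}
|\mathcal C|/[E:\Qq]+O(e^{-c\sqrt{\log x}}),
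\end{equation}
for a smaller $c>0$. Indeed, apply the above at $u=x$, and also at $u=x'$ if $x'\geq\sqrt x$; otherwise the primes $\leq x'$ are negligible.

\subsection{Statement of the independence lemma}

\begin{indlemma}\label{lem:ind}
For each integer $m\geq1$ there is $A_0\geq100$ with the following property. Let $N$ be large, $1\leq M\leq N^{1/4}$ and $b\in\Zz$. There is a set $\cT$ of full integers $t\equiv b \pmod M$ in $[1,N]$, with $|\cT|\gg N/(M\log N)$, such that the following holds for every wide interval $J$ of size $x\geq(\log N)^{A_0}$ and a uniformly random prime $p\in J$.

\noindent{\rm (a)} If $j\leq 2m$, $t_1,\ldots,t_j\in\cT$ are distinct and $\mu_1,\ldots,\mu_j$ are partitions of $n$, the probability that each $t_a$ has type $\mu_a$ at $p$ is
$$\frac1{z(\mu_1)\cdots z(\mu_j)}+O(e^{-c\sqrt{\log x}}).$$
{\rm (b)} For each partition $\lambda$, all but a proportion $N^{-1/20}$ of the pairs $(t,t')\in\cT^2$ satisfy $|\Ee\, g_{p,\lambda}(t)g_{p,\lambda}(t')|\leq(\log N)^{-10}$.
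\end{indlemma}

\subsection{Proof of the independence lemma}

\subsubsection{Construction of $\cT$ and proof of {\rm (a)}}\label{ss:constr}
Let $P(T,Y)\in\Zz[T,Y]$, monic of degree $n$ in $Y$, define $f$, and let $\Delta(T)$ be its discriminant. If $t\in\Zz$ and $\Delta(t)\neq0$, then $E_t$ is the splitting field of $P(t,Y)$, and it is unramified at the primes not dividing $\Delta(t)$.

The geometric monodromy group is not contained in $A_n$, so $\Delta$ is not a square in $\overline\Qq[T]$. It therefore has a non-constant irreducible factor $\Phi\in\Zz[T]$ of odd multiplicity. For all large primes $\ell$, the condition $v_\ell(\Phi(t))=1$ implies that $v_\ell(\Delta(t))$ is finite and odd. Then $\ell$ ramifies in $\Qq(\sqrt{\Delta(t)})$, so the image under $\rho_t$ of an inertia group at $\ell$ contains an odd permutation.

Put $L=N/M\geq N^{3/4}$. By the prime ideal theorem, $\Phi$ has a root modulo $\ell$ for $\gg L/\log L$ primes $\ell\in(L/4,L/2]$. For such $\ell$ choose $t\in[1,\ell M]$ with $t\equiv b\pmod M$ and $\ell\mid\Phi(t)$. The root is simple and $\ell>M$, so one of $t$ and $t+\ell M$, say $t_\ell$, satisfies $v_\ell(\Phi(t_\ell))=1$. We have $t_\ell\leq N$.

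Join two such primes $\ell\neq\ell'$ if $\ell\mid\Delta(t_{\ell'})$ or $\ell'\mid\Delta(t_\ell)$. A non-zero value $\Delta(t)$ with $1\leq t\leq N$ has $O(1)$ prime factors $>L/4$; in particular $\ell\mapsto t_\ell$ has bounded fibers. Each $\ell$ divides $\Delta(t)$ for $O(1)$ integers $t\equiv b\pmod M$ in $[1,N]$. So the graph has bounded degree, and it contains $\gg L/\log L$ pairwise non-adjacent vertices. Their $t_\ell$ are distinct. Discard the $O(N^{1/2})$ vertices for which $t_\ell$ is not full, and call the remaining set $\mathcal L$.

For $U\subset\mathcal L$, let $E_U$ be the compositum of the $E_{t_\ell}$, $\ell\in U$. Its Galois group is a subgroup of $S_n^U$ that maps onto each factor. An inertia group at $\ell\in U$ lies in the factor of index $\ell$ and contains an odd permutation. As every proper normal subgroup of $S_n$ lies in $A_n$, the normal closure of this inertia group is the whole factor. It follows that
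\begin{itemize}
\item[(i)] ${\rm Gal}(E_U/\Qq)=S_n^U$;
\item[(ii)] every non-trivial Galois subextension of $E_U/\Qq$ is ramified at some $\ell\in U$.
\end{itemize}

In bounded degree, the discriminant of a number field is at most a fixed power of the product of the ramified primes. Hence $|d_{E_U}|\leq N^{C_1}$ for $|U|\leq2m$, with a constant $C_1\geq1$. Apply \S\ref{ss:exc} with $d=B^{2m}$ and $\sigma=1/(4C_1)$. There are $O(N^{1/2})$ exceptional fields of discriminant $\leq N^{C_1}$, and each is ramified at $O(1)$ primes of $\mathcal L$. Remove these primes from $\mathcal L$, and let $\cT$ be the set of the remaining $t_\ell$. Then $|\cT|\gg L/\log L$. By (ii), no compositum of at most $2m$ fields $E_t$ with $t\in\cT$ has an exceptional subfield. Now (a) follows from (i) and \eqref{eq:cheb}, with $A_0=\max(100,5+d/\sigma)$.

\subsubsection{Proof of {\rm (b)}}
If $\log x\geq(\log\log N)^3$, then (a) gives the inequality for all $t\neq t'$. Assume from now on that $\log x<(\log\log N)^3$.

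Let $\Omega$ be the set of good primes in $J$ that do not divide $M$. For $p\in\Omega$, the function $\widetilde g_p=z(\lambda){\bf 1}_{\cA_{p,\lambda}}-1$ has mean $O(p^{-1/2})$ on $\Ff_p$. Let $\xi_p(t,t')$ be $\widetilde g_p(t)\widetilde g_p(t')$ minus its mean on $\Ff_p^2$, which is $O(1/p)$. We have $g_{p,\lambda}(t)=\widetilde g_p(t)$ unless $t$ reduces into $D_p$, and for given $t\in\cT$ this happens for $O(\log N)$ primes. Therefore, on $\cT^2$,
\begin{equation}\label{eq:xi}
\Ee\, g_{p,\lambda}(t)g_{p,\lambda}(t')=\Xi(t,t')+O\Big(\frac{\log N}{\pi(J)}\Big),\quad\hbox{where }\ \Xi=\frac1{\pi(J)}\sum_{p\in\Omega}\xi_p .
\end{equation}

Let $\mathcal P$ be the set of all $t\equiv b\pmod M$ in $[1,N]$. Put $w=\lfloor\log N/(8\log x)\rfloor$, so that $N^{1/9}\leq x^w\leq N^{1/8}$, and expand $\Xi^{2w}$. A product $\xi_{p_1}\cdots\xi_{p_{2w}}$ in which some prime occurs exactly once has mean zero modulo an integer $q\leq N^{1/4}$ prime to $M$. Its average on $\mathcal P^2$ is thus at most $C^wN^{-1/2}$ in absolute value. There are at most $\pi(J)^ww^{2w}$ other products. Since $\pi(J)\geq x^{9/10}$ and $w\leq\log N\leq x^{1/100}$, we get
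$$\avg_{\mathcal P^2}\Xi^{2w}\leq C^w\big(N^{-1/2}+(w^2/\pi(J))^w\big)\leq x^{-3w/4}.$$
So $|\Xi|\leq x^{-1/8}\leq(\log N)^{-12}$ outside a proportion $x^{-w/2}\leq N^{-1/18}$ of $\mathcal P^2$. As $|\cT|\gg|\mathcal P|/\log N$, (b) follows from \eqref{eq:xi}. \qed

\section{Varying the primes}\label{sec:vary}

\subsection{Large random primes}
Here $J_1,\ldots,J_k$ are wide intervals, and $p_i\in J_i$ are independent uniformly random primes. For a sequence $\bl=(\lambda_1,\ldots,\lambda_k)$ of partitions, we write $Z(\bl)=\prod_i z(\lambda_i)$, and we say that $t$ realizes $\bl$ if it is full and has type $\lambda_i$ at each $p_i$.

\begin{proposition}\label{prop:large}
Let $0<\eps<1$. There is a constant $A$ such that, if all the $J_i$ have size $\geq k^A$, if $1\leq M\leq e^{\sqrt k}$ and if $b\in\Zz$, then with probability $1-O(1/k)$:

\noindent{\rm (a)} every $\bl$ is realized by a positive integer $t\leq Z(\bl)^{1+\eps}$ with $t\equiv b\pmod M$;

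\noindent{\rm (b)} some $\bl$ is realized by no positive integer $t\leq B^{(1-\eps)k}$.
\end{proposition}

\begin{proof}[Proof of {\rm (a)}]
We may assume that $k$ is large. Put $\delta=\eps/100$. Fix an integer $m\geq(\log B)/\delta$, and $\kappa>0$ so small that
\begin{equation}\label{eq:kappa}
\sum_{0\leq w\leq\kappa k}\binom kwB^{2w}\leq e^{\delta k}\qquad(k\geq1).
\end{equation}
Let $N$ be a power of $2$ in $[2^k,B^{2k}]$. We show that, with probability $1-O(k^{-2})$, every $\bl$ with $Z(\bl)\leq Ne^{-5\delta k}$ is realized in the set $\cT$ of lemma \ref{lem:ind}. This suffices: there are $O(k)$ values of $N$, and the least power of $2$ above $Z(\bl)e^{5\delta k}$ is at most $Z(\bl)^{1+\eps}$. With $A\geq A_0+1$, the lemma applies to every $J_i$, and $|\cT|\geq Ne^{-\delta k}$.

Given $\bl$, write $Z=Z(\bl)$ and $g_I=\prod_{i\in I}g_{p_i,\lambda_i}$ for $I\subset\{1,\ldots,k\}$. Let $\chi(t)$ be $1$ if $t\in\cT$ realizes $\bl$, and $0$ otherwise. Then
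\begin{equation}\label{eq:split}
Z\chi(t)=1+\sum_{1\leq|I|\leq\kappa k}g_I(t)+U_\bl(t),\qquad U_\bl=\sum_{|I|>\kappa k}g_I .
\end{equation}
The terms with small $I$ are few enough to be bounded one at a time. The others are bounded together by a high moment.

\vskip1mm\noindent{\it Small sets $I$.}
Let $|I|=w\geq1$. By independence of the $p_i$ and lemma \ref{lem:ind} (b),
\begin{align*}
\Ee\Big(\avg_\cT g_I\Big)^2&=\avg_{t,t'\in\cT}\ \prod_{i\in I}\Ee\,g_{p_i,\lambda_i}(t)g_{p_i,\lambda_i}(t')\\
&\leq k^{-8w}+kB^{2w}2^{-k/20}.
\end{align*}
The function $g_I$ depends on $\bl$ only through $(\lambda_i)_{i\in I}$, for which there are at most $B^w$ choices. Sum $|\avg_\cT g_I|$ over these choices and over all $I$ with $1\leq|I|\leq\kappa k$. By Cauchy--Schwarz and \eqref{eq:kappa}, this sum has expectation at most
$$\sum_{1\leq w\leq\kappa k}\binom kwB^w\big(k^{-4w}+\sqrt k\,B^w2^{-k/40}\big)\ll k^{-3}.$$
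So, with probability $1-O(k^{-3})$, the middle term of \eqref{eq:split} has average on $\cT$ at most $1/3$ in absolute value, for all $\bl$ simultaneously.

\vskip1mm\noindent{\it Large sets $I$.}
Fix $\bl$ with $Z\leq Ne^{-5\delta k}$, so that $Z/|\cT|\leq e^{-4\delta k}$. Lemma \ref{lem:ind} (a) compares the types at $p_i$ of at most $2m$ distinct elements of $\cT$ with the cycle types of independent random permutations. It provides $\eta=\eta(k)\rightarrow0$ with two properties. The expectations of a function $\phi$ of the types differ in the two settings by at most $\eta\max|\phi|$. Each list of partitions is at most $1+\eta$ times as likely in the first setting as in the second. We have
$$\Ee\Big(\avg_\cT U_\bl\Big)^{2m}=\avg_{t_1,\ldots,t_{2m}\in\cT}\Ee\prod_{a=1}^{2m}U_\bl(t_a).$$

Suppose first that some entry of the tuple, say $t_1$, occurs exactly once. Expanding gives at most $2^{2mk}$ terms
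$$\Ee\prod_ag_{I_a}(t_a)=\prod_{i=1}^k\Ee\prod_{a:\ i\in I_a}g_{p_i,\lambda_i}(t_a).$$
Each factor on the right is at most $B^{2m}$ in absolute value. For $i\in I_1$ it is at most $\eta B^{2m}$, because it vanishes for independent permutations. As $|I_1|>\kappa k$, we obtain, for large $k$,
$$\Big|\Ee\prod_aU_\bl(t_a)\Big|\leq(2B)^{2mk}\eta^{\kappa k}\leq B^{-2k}.$$

Otherwise the tuple has $j\leq m$ distinct entries; for each $j$ there are $O(|\cT|^j)$ such tuples. By \eqref{eq:kappa} and \eqref{eq:split}, $|U_\bl|\leq e^{\delta k}(1+Z\chi)$. For $W\subset\{1,\ldots,2m\}$, let $j(W)$ be the number of distinct $t_a$ with $a\in W$. Then $|W|-j(W)\leq2m-j$, so
$$\Ee\prod_a(1+Z\chi(t_a))\leq(1+\eta)^k\sum_WZ^{|W|-j(W)}\leq4^m(1+\eta)^kZ^{2m-j}.$$
Altogether,
$$\Ee\Big(\avg_\cT U_\bl\Big)^{2m}\ll B^{-2k}+(1+\eta)^ke^{2m\delta k}(Z/|\cT|)^m\ll(1+\eta)^kB^{-2k}.$$
There are at most $B^k$ sequences $\bl$. Hence, outside an event of probability $O((1+\eta)^kB^{-k})$, we have $|\avg_\cT U_\bl|\leq1/3$ for all the $\bl$ under consideration. Then \eqref{eq:split} gives $Z\avg_\cT\chi\geq1/3$, and $\bl$ is realized in $\cT$.
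\end{proof}

\begin{proof}[Proof of {\rm (b)}]
Put $N=B^{(1-\eps)k}$ and $k'=\lceil(1-\eps/2)k\rceil$. As in \S\ref{ss:constr}, the fields $E_t$ with $1\leq t\leq N$ have discriminant at most $e^{C_2k}$, for a constant $C_2\geq1$. Apply \S\ref{ss:exc} with $d=B$ and $\sigma=\eps/(20C_2)$. Let $\mathcal K$ be the set of quadratic subfields of the exceptional fields of discriminant $\leq e^{C_2k}$. Then $|\mathcal K|\ll e^{\eps k/10}$, so $|\mathcal K|<2^{k-k'}$ for large $k$.

Whatever the $p_i$ are, we can therefore prescribe ``split'' or ``inert'' at each $p_i$ with $i>k'$ in a way that matches no field of $\mathcal K$. Let $\lambda_i$ be the type of a transposition where ``inert'' is prescribed, and $(1,\ldots,1)$ for all other $i\leq k$.

Suppose that $t\leq N$ realizes this $\bl$. The quadratic subfield of $E_t$ is not in $\mathcal K$, and it lies in every non-trivial Galois subextension of $E_t/\Qq$. So $E_t$ has no exceptional subfield. Moreover $p_1,\ldots,p_{k'}$ split totally in $E_t$. If $A$ is large enough, \eqref{eq:cheb} shows that a full $t\leq N$ with these two properties exists with probability at most
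$$N\big((1+o(1))/B\big)^{k'}\leq B^{-\eps k/2+o(k)}.\qedhere$$
\end{proof}

\subsection{Small random primes}
When $k$ is a large power of $x$, we use only periodicity, at the price of the constant in the exponent.

\begin{proposition}\label{prop:small}
Let $0<\eps<1$ and $k\leq x^{1-\eps}$. All but a proportion $O(2^{-k})$ of the sets $S$ of $k$ admissible primes $\leq x$ satisfy $\tau(S)\leq x^3e^{Ck}$.
\end{proposition}

\begin{proof}
Assume $k$ large and put $s=\lceil x^{\eps/2}\rceil$. Choose at random disjoint sets $\Omega_1,\ldots,\Omega_k$ of $s$ admissible primes $\leq x$, and then independent uniform $p_i\in\Omega_i$. By symmetry $S=\{p_1,\ldots,p_k\}$ is uniformly distributed, so it is enough to argue with fixed $\Omega_i$.

Let $h_{p,\lambda}={\bf 1}_{\cA_{p,\lambda}}/\alpha-1$ on $\Ff_p$, with $\alpha=|\cA_{p,\lambda}\cap\Ff_p|/p$. It has mean zero, and $|h_{p,\lambda}|\leq C_0$ by \eqref{eq:dens}. Write $h_I=\prod_{i\in I}h_{p_i,\lambda_i}$. Define $C_3$ by $e^{\eps C_3/8}=2(1+B)C_0^2$, and put $w=\lceil C_3k/\log x\rceil$ and $N=\lceil x^{3w}\rceil$. Averages below are over integers $t,t'\in[1,N]$.

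If $1\leq|I|\leq w$, periodicity gives $|\avg h_I|\leq C_0^kx^{-2w}$. If $|I|>w$, choose $I'\subset I$ with $|I'|=w$, and put $c_i(t,t')=\Ee\,h_{p_i,\lambda_i}(t)h_{p_i,\lambda_i}(t')$. Then
$$\Ee(\avg h_I)^2=\avg_{t,t'}\prod_{i\in I}c_i\leq C_0^{2k}\Big(\avg_{t,t'}\prod_{i\in I'}c_i^2\Big)^{1/2}.$$
With independent copies $p_i'$ of the $p_i$, we have
$$\avg_{t,t'}\prod_{i\in I'}c_i^2=\Ee\Big(\avg_t\prod_{i\in I'}h_{p_i,\lambda_i}(t)h_{p_i',\lambda_i}(t)\Big)^2\leq C_0^{4k}(s^{-w}+x^{-2w}).$$
Indeed, unless $p_i=p_i'$ for all $i\in I'$, the inner product has mean zero over a period $\leq x^{2w}$. So, for all $I\neq\emptyset$,
$$\Ee|\avg h_I|\leq2C_0^{2k}x^{-\eps w/8}\leq2^{1-k}(1+B)^{-k}.$$

There are at most $(1+B)^k$ pairs $(I,(\lambda_i)_{i\in I})$. With probability $1-O(2^{-k})$, the sum of $|\avg h_I|$ over those with $I\neq\emptyset$ is therefore at most $1/2$. In that case, expanding $\prod_i(1+h_{p_i,\lambda_i})$ shows that, for every datum, at least $NC_0^{-k}/2$ integers $t\leq N$ have the prescribed types. As $N\geq C_0^{4k}$, they outnumber the $O(N^{1/2})$ integers that are not full. Finally $N\leq2x^3e^{3C_3k}$.
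\end{proof}

\subsection{Arbitrary primes}
Let $q>1$ be a product of distinct good primes $p$, each given with a partition $\lambda_p$. Put
$$\alpha_p=|\cA_{p,\lambda_p}|/(p+1),\qquad u_p={\bf 1}_{\cA_{p,\lambda_p}}-\alpha_p,\qquad u_q=\prod_{p\mid q}u_p .$$
The function $u_q$ is defined on $\Pp^1(\Zz/q)=\prod_{p\mid q}\Pp^1(\Ff_p)$, has mean zero and is bounded by $1$. For $y=(b:c)$ we write $y+h=(b+hc:c)$. The next lemma is a moment bound in the manner of Davenport and Erd\H os \cite{DE}.

\begin{lemma}\label{lem:moment}
Fix $0<\theta\leq1$ and an integer $m\geq1/(2\theta)$. For every $\gamma\in{\rm GL}_2(\Zz/q)$ and every integer $R\geq q^\theta$,
$$\sum_{y\in\Pp^1(\Zz/q)}\Big(\avg_{1\leq h\leq R}u_q(\gamma(y+h))\Big)^{2m}\leq C^{\omega(q)}\sqrt q.$$
\end{lemma}

\begin{proof}
The left side is the average, over ${\bf h}\in\{1,\ldots,R\}^{2m}$, of $\prod_{p\mid q}s_p({\bf h})$, where
$$s_p({\bf h})=\sum_{y\in\Pp^1(\Ff_p)}\prod_{i=1}^{2m}u_p(\gamma(y+h_i)).$$
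For each $p$, join two indices $i\neq j$ if $h_i-h_j$ modulo $p$ is a difference of two finite points, possibly equal, of $\gamma^{-1}(D_p)$. Call $p$ {\it degenerate} for $\bf h$ if this graph has no isolated vertex.

Suppose $i$ is isolated. Let $F_j/\Ff_p(T)$ be the pull-back of the reduced $S_n$-cover by $T\mapsto\gamma(T+h_j)$. Then $F_i$ has no finite branch point in common with the compositum of the other $F_j$. Over $\overline\Ff_p$, the intersection of these two fields is tame and unramified above the affine line, hence trivial. So the geometric Galois group of $F_1\cdots F_{2m}$ contains the whole $i$-th factor $S_n$, and the coset $\Gamma_1$ in \eqref{eq:ff} is stable under this factor. The class function corresponding to $u_p$ has mean $O(p^{-1/2})$ on $S_n$. Therefore $s_p({\bf h})\ll\sqrt p$.

For degenerate $p$ we use $|s_p({\bf h})|\leq p+1$. Thus $|\prod_ps_p({\bf h})|\leq C^{\omega(q)}\sqrt{qe}$, where $e$ is the product of the degenerate primes. It remains to show that each $e\mid q$ occurs for a proportion at most $C^{\omega(q)}e^{-1/2}$ of the tuples $\bf h$.

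Fix the graphs for all $p\mid e$, in at most $C^{\omega(q)}$ ways. Let $e_j$ be the product of the $p\mid e$ for which $j$ is not the least index of its connected component. Each graph has at most $m$ components, so $\prod_je_j\geq e^m$. Given $h_1,\ldots,h_{j-1}$, the integer $h_j$ lies in at most $C^{\omega(q)}$ classes modulo $e_j$. Each class contains a proportion at most $1/e_j+1/R\leq2e_j^{-\theta}$ of $\{1,\ldots,R\}$. The product over $j$ gives the bound, since $m\theta\geq1/2$.
\end{proof}

Let $\mathcal V(H)$ be the set of pairs of coprime integers in $[-H,H]^2$.

\begin{proposition}\label{prop:sum}
For every $\eps>0$ there is $\eta\in(0,1)$ such that, for $H\geq q^{1/4+\eps}$,
$$\Sigma_q:=\sum_{(a,b)\in\mathcal V(H)}u_q(a:b)\ll H^{2-\eta}.$$
\end{proposition}

\begin{proof}
We may assume $\eps\leq1/8$ and $H$ large. By M\"obius inversion, each primitive class in $(\Zz/q)^2$ contains
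$$\frac{4H^2}{q^2}\sum_{e\leq H,\ (e,q)=1}\frac{\mu(e)}{e^2}+O(H\log H)$$
elements of $\mathcal V(H)$. Hence $\Sigma_q\ll q^2H\log H$, which settles the case $q\leq H^{1/3}$. Assume $q>H^{1/3}$, and set
$$L=q^{\eps/2},\quad R=\lceil L^{1/2}\rceil,\quad m=\lceil2/\eps\rceil,\quad V=\lceil q^{\eps/(8m)}\rceil .$$
Then $L^4\leq H$ and $V\ll L^{1/64}$.

\vskip1mm\noindent{\it Passing to sublattices.}
This step is the second moment device of K\'atai \cite{Ka}. Let $\ell$ range over the primes in $(L,2L]$ not dividing $q$. Let $\nu_\ell(a,b)$ be $1$ if $\ell\nmid b$ and $a\equiv jb\pmod\ell$ for some $j\in\{1,\ldots,V\}$, and $0$ otherwise. Its mean modulo $\ell$ is $V(\ell-1)/\ell^2$, and the sum $\nu$ of these means satisfies $\nu\asymp V/\log L$. For $\ell\neq\ell'$, the functions $\nu_\ell$ and $\nu_{\ell'}$ are independent modulo $\ell\ell'$. Hence
$$\sum_{|a|,|b|\leq H}\Big(\sum_\ell\nu_\ell(a,b)-\nu\Big)^2\ll H^2\nu+HL^4\ll H^2\nu .$$
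Let $\Sigma_{\ell,j}$ be the part of $\Sigma_q$ with $a\equiv jb\pmod\ell$. By Cauchy--Schwarz,
\begin{equation}\label{eq:katai}
\nu\,\Sigma_q=\sum_\ell\sum_{j=1}^V\Sigma_{\ell,j}+O(H^2\sqrt\nu).
\end{equation}

\vskip1mm\noindent{\it Shifting.}
Fix $\ell$ and $j$, and write $a=jb+\ell c$. Then $|c|\leq H':=2VH/L$, and the pair $(a,b)$ is coprime if and only if $(b,c)$ is coprime and $\ell\nmid b$. The map $\gamma(b:c)=(jb+\ell c:b)$ is invertible modulo $q$. Dropping the condition $\ell\nmid b$ adds $O(HH'/L)$ terms. For fixed $c$, the variable $b$ then runs over the integers prime to $c$ in an interval. Replacing $b$ by $b+hc$ in the summand changes this sum by at most $2h|c|$. So
$$|\Sigma_{\ell,j}|\leq\sum_{(b,c)\in\mathcal W}\Big|\avg_{1\leq h\leq R}u_q(\gamma(b+hc:c))\Big|+O(RH'^2+HH'/L),$$
where $\mathcal W$ is the set of coprime pairs in $[-H,H]\times[-H',H']$. The error term is $O(H^2/(LV))$.

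The fibers of $\mathcal W\rightarrow\Pp^1(\Zz/q)$ have at most $\max(2,8HH'/q)$ elements. Indeed, a fiber is symmetric about the origin, and the determinant of any two of its vectors is a multiple of $q$. If it has more than two vectors, order them by argument. Consecutive ones span, with the origin, non-overlapping triangles of area $\geq q/2$ inside the rectangle.

We have $HH'\geq q^{1/2+3\eps/2}$ and $C^{\omega(q)}\ll q^\eps$. H\"older's inequality and lemma \ref{lem:moment}, with $\theta=\eps/4$, show that the sum over $\mathcal W$ is
$$\ll HH'\Big(\Big(\frac1{HH'}+\frac1q\Big)q^{1/2+\eps}\Big)^{1/(2m)}\ll HH'q^{-\eps/(4m)}\ll\frac{H^2}{LV}.$$
So the double sum in \eqref{eq:katai} is $O(H^2)$, and $\Sigma_q\ll H^2\nu^{-1/2}\ll H^2V^{-1/3}$. Since $V\geq H^{\eps/(24m)}$, the proposition follows.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Almost all sets of primes}

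\begin{corollary}\label{cor:sets}
Let $0<\eps<1$, let $A$ be as in proposition \ref{prop:large}, and let $S$ be a uniformly random set of $k$ admissible primes $\leq x$. With probability $1-O(1/k)$:

\noindent{\rm (a)} if $x\geq k^A$, then $\tau(S,\bl)\leq Z(\bl)^{1+\eps}$ for all $\bl$, and $\tau(S)>B^{(1-\eps)k}$;

\noindent{\rm (b)} if $k\leq x^{1-\eps}$, then $\tau(S,\bl)\leq Z(\bl)^C$ for all $\bl$.
\end{corollary}

\begin{proof}
Apply proposition \ref{prop:large} with $M=1$ and all $J_i=(0,x]$. The $p_i$ are distinct and admissible with probability $1-O(k^2/\pi(x))=1-O(1/k)$. Conditionally on this, they form a uniformly random set $S$. This proves (a), and also (b) when $x\geq k^A$. If $x<k^A$, use proposition \ref{prop:small} and $Z(\bl)\geq2^k$.
\end{proof}

\subsection{Almost all moduli}

\begin{corollary}\label{cor:moduli}
Let $\eps>0$. For all $Q$ in a set of natural density $1$, every datum $\bl$ on $S(Q)$ satisfies $\tau(S(Q),\bl)\leq Z(\bl)^{1+\eps}$, and
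$$\Big|\frac{\log\tau(S(Q))}{\log\log Q}-\log(n!)\Big|\leq\eps.$$
\end{corollary}

\begin{proof}
Let $Y$ be large, $K=\log\log Y$ and $y=\exp((\log K)^2)$. Cut $(y,\infty)$ into the wide intervals $(x_a,x_{a+1}]$, where $x_0=y$ and $x_{a+1}=x_a(1+1/\log x_a)$. Write $Q\leq Y$ as $Q_0p_1\cdots p_k$, where the prime factors of $Q_0$ are $\leq y$ and the primes $p_i$ are $>y$. With $o(Y)$ exceptions:
\begin{itemize}
\item[(i)] $\log Q_0\leq(\log K)^3$ and $\omega(Q_0)\leq\sqrt{\log K}$;
\item[(ii)] the $p_i$ lie in distinct intervals, of indices $a_1<\cdots<a_k$, and $\sum_i1/\log x_{a_i}\leq1$;
\item[(iii)] $|k-K|\leq K^{2/3}$.
\end{itemize}
Indeed $\log Q_0$ and $\omega(Q_0)$ have means $O(\log y)$ and $O(\log\log y)$, whence (i). The number of pairs $y<p\leq p'\leq2p$ with $pp'\mid Q$, and the sum of $1/\log p$ over the primes $p>y$ dividing $Q$, both have mean $\ll\sum_{p>y}1/(p\log p)=o(1)$, whence (ii). Then (iii) follows from the Hardy--Ramanujan theorem.

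Each $(Q_0;a_1,\ldots,a_k)$ satisfying (i)--(iii) defines a box of integers $Q$, in which the $p_i$ range independently over the primes of their intervals. The boxes are disjoint, and by (ii) those that meet $[1,Y]$ lie in $[1,eY]$.

Fix a box and let $M$ be the product of the primes of $S(Q_0)$. For each datum on $S(Q_0)$, \eqref{eq:dens} provides a class $b$ modulo $M$ whose elements have the prescribed types on $S(Q_0)$. Apply proposition \ref{prop:large}, with a small $\eps'$, to each of these at most $B^{\sqrt{\log K}}=o(k)$ classes. Outside a proportion $o(1)$ of the box, every datum on $S(Q)$ satisfies $\tau(S(Q),\bl)\leq Z(\bl)^{1+\eps'}$, and
$$B^{(1-\eps')k}\leq\tau(S(Q))\leq B^{(1+\eps')k}.$$
Summing over the boxes leaves $o(Y)$ exceptions. Finally $k\sim\log\log Q$ for $\sqrt Y\leq Q\leq Y$.
\end{proof}

\subsection{All sets of primes}

\begin{corollary}\label{cor:all}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $\bl$ be a datum on a finite set $S$ of admissible primes with product $Q$, and let $H\geq Q^{1/4+\eps}$. Among the points of $\Pp^1(\Qq)$ of height $\leq H$, the proportion that are full and reduce into $\cA_{p,\lambda_p}$ for all $p\in S$ is
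$$\big(1+O(H^{-\eta/2})\big)\prod_{p\in S}\frac{|\cA_{p,\lambda_p}|}{p+1}.$$
In particular $\bl$ is realized by some $t_0\in\Qq$ of height $O(Q^{1/4+\eps})$.
\end{corollary}

\begin{proof}
Sum $\prod_{p\in S}(\alpha_p+u_p)$ over $\mathcal V(H)$ and expand. By proposition \ref{prop:sum}, the result is
$$|\mathcal V(H)|\prod_{p\in S}\alpha_p+O(2^{|S|}H^{2-\eta}).$$
The points that are not full contribute $O(H)$. Now $|\mathcal V(H)|\gg H^2$, and $\prod_p\alpha_p\geq C_0^{-|S|}$ by \eqref{eq:dens}. The formula follows because $(2C_0)^{|S|}\ll Q^{\eta/8}\leq H^{\eta/2}$. For the last statement, take $H$ to be a large constant times $Q^{1/4+\eps}$.
\end{proof}

\subsection{Limits of the results}

\begin{proposition}\label{prop:limits}
{\rm (a)} Let $0<\eps<1$ and let $S$ be any set of $k$ admissible primes. Give each datum the probability $1/Z(\bl)$. Then $\tau(S,\bl)>Z(\bl)^{1-\eps}$ with probability $1-O(2^{-\eps k})$.

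\noindent{\rm (b)} For each $k\geq1$, $\tau(S)$ is unbounded on the sets $S$ of $k$ admissible primes.
\end{proposition}

\begin{proof}
(a) An integer $t$ realizes at most one datum. If it realizes $\bl$ and $t\leq Z(\bl)^{1-\eps}$, then $1/Z(\bl)\leq\min(2^{-k},t^{-1/(1-\eps)})$. The sum of this bound over $t\geq1$ is $O(2^{-\eps k})$.

(b) Given $N$, infinitely many primes split totally in all the $E_t$ with $1\leq t\leq N$ and $t\notin D$. If $S$ contains one of them, then $\tau(S)>N$.
\end{proof}

By (b), the bounds of theorem 1 are false if no set $S$ is excluded. The natural statement for all $S$ would be $\tau(S,\bl)\ll Z(\bl)^{1+\eps}(\log Q)^C$. We do not prove it; theorem 3 is what we obtain for arbitrary $S$.

\begin{thebibliography}{FKMS}

\bibitem[BL]{BL} Yu. Bilu and F. Luca, {\it Diversity in parametric families of number fields}, arXiv:1607.00904.

\bibitem[Bu]{Bu} D. A. Burgess, {\it The distribution of quadratic residues and non-residues}, Mathematika 4 (1957).

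\bibitem[Ch]{Ch} M.-C. Chang, {\it Burgess inequality in $\Ff_{p^2}$}, Geom. Funct. Anal. 19 (2009).

\bibitem[DE]{DE} H. Davenport and P. Erd\H os, {\it The distribution of quadratic and higher residues}, Publ. Math. Debrecen 2 (1952).

\bibitem[De]{De} P. D\`ebes, {\it On the Malle conjecture and the self-twisted cover}, Israel J. Math. 218 (2017).

\bibitem[DG]{DG} P. D\`ebes and N. Ghazi, {\it Galois covers and the Hilbert--Grunwald property}, Ann. Inst. Fourier 62 (2012).

\bibitem[DL]{DL} P. D\`ebes and F. Legrand, {\it Specialization results in Galois theory}, Trans. Amer. Math. Soc. 365 (2013). Numbering as in the arXiv version of June 2011.

\bibitem[DZ]{DZ} R. Dvornicich and U. Zannier, {\it Fields containing values of algebraic functions}, Ann. Scuola Norm. Sup. Pisa (4) 21 (1994).

\bibitem[Er]{Er} P. Erd\H os, {\it Remarks on number theory I}, Mat. Lapok 12 (1961).

\bibitem[FKMS]{FKMS} \'E. Fouvry, E. Kowalski, Ph. Michel and W. Sawin, {\it Bilinear forms with trace functions}, arXiv:2511.09459.

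\bibitem[FJ]{FJ} M. Fried and M. Jarden, {\it Field Arithmetic}, third edition, Springer, 2008.

\bibitem[HB]{HB} D. R. Heath-Brown, {\it Small solutions of quadratic congruences, and character sums with binary quadratic forms}, Mathematika 62 (2016).

\bibitem[Ka]{Ka} I. K\'atai, {\it A remark on a theorem of H. Daboussi}, Acta Math. Hungar. 47 (1986).

\bibitem[LS]{LS} R. J. Lemke Oliver and A. Smith, {\it Faithful Artin induction and the Chebotarev density theorem}, arXiv:2405.08383.

\bibitem[PX]{PX} L. B. Pierce and J. Xu, {\it Burgess bounds for short character sums evaluated at forms}, Algebra Number Theory 14 (2020).

\bibitem[Se]{Se} J.-P. Serre, {\it Lectures on the Mordell--Weil Theorem}, third edition, Vieweg, 1997.

\bibitem[ZZ]{ZZ} A. Zaman and H. Zhao, {\it Extreme values of Artin $L$-functions at $s=1$}, arXiv:2610.40267.

\end{thebibliography}

\end{document}
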